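\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cof}{\operatorname{Cof}}
\newcommand{\We}{\mathit{We}}
\newcommand{\re}{\mathit{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up for a free-boundary Oldroyd-B model]{Finite-time blow-up for a free-boundary Oldroyd-B model with finite Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a 2D drop of Oldroyd-B fluid sliding on a flat wall with Navier friction, without surface tension or external forces. We prove that smooth data with positive definite conformation tensor can lead to blow-up of the elastic stress, the pressure and the velocity gradient in finite time. The result holds for all Reynolds and Weissenberg numbers, and for sufficiently small drops of any smooth shape with acute contact angles. In contrast with a splash, the free boundary stays embedded and the solution itself becomes infinite. Elastic recoil drives one contact angle to $\pi/2$, where the Stokes operator is resonant. The main difficulty is to control the solution up to the time at which the resonance is reached. We do this by an elliptic estimate that is uniform in the angle, in weighted spaces whose exponent decreases to zero along the evolution.
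\end{abstract}
\maketitle

\section{Introduction}

In this paper we prove that the elastic stress of an Oldroyd-B fluid with a free boundary can become infinite in finite time, starting from smooth, physically admissible data and with no external force.

Di Iorio, Marcati and Spirito \cite{DMS} proved that the free boundary of such a fluid can touch itself, for every finite Weissenberg number. Their work follows the analysis of the Navier--Stokes equations in \cite{CCFGG}; see also \cite{CS}. In a splash the velocity and the stress remain regular. Whether the stress itself can blow up is a long-standing question for this model, see \cite{RT}. In the whole plane the $L^1_tL^\infty_x$ norm of the stress controls the regularity \cite{CM}, and the explicit blow-up solutions of \cite{ZGH} violate the usual conditions at infinity. We are not aware of a published example of stress blow-up with positive solvent viscosity, smooth data of finite energy, a positive definite conformation tensor and no forcing. We give one for a drop on a wall. The singularity forms where the free boundary meets the wall, and this is essential to the proof. We do not settle the question in the whole plane, or for a smooth closed free boundary.

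By a \emph{drop} we mean a domain $\Omega\subset\{x_2>0\}$ bounded by a segment $W=[P_-,P_+]$ of the wall $\{x_2=0\}$ and by a simple $C^1$ arc $\Gamma$, which meets the wall only at the contact points $P_\pm$, with interior angles $\theta_\pm\in(0,\pi)$. We put $\xi_\pm=\cot\theta_\pm$. The equations are those of \cite{DMS},
\begin{equation}\label{phys}
\left\{\begin{array}{l}
\re\,D_tu=\dive\Sigma,\qquad \dive u=0,\qquad \Sigma=-pI+(1-\kappa)(\nabla u+\nabla u^T)+\tau_p,\\[1mm]
\We\,(D_t\tau_p-\nabla u\,\tau_p-\tau_p\nabla u^T)+\tau_p=\kappa(\nabla u+\nabla u^T),
\end{array}\right.
\end{equation}
where $D_t=\partial_t+u\cdot\nabla$, $(\nabla u)_{ij}=\partial_ju_i$, $\re\ge0$, $\We>0$ and $0<\kappa<1$. The drop is transported by $u$. On $\Gamma(t)$ we impose $\Sigma n=0$, and on $W(t)$ the Navier conditions $u_2=0$, $\Sigma_{12}=\beta u_1$, with $\beta>0$. The conformation tensor is $\sigma=I+\frac{\We}{\kappa}\tau_p$. In a polymer solution it is positive definite.

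Let the initial drop be $\ell\,\Omega_0$, where $\Omega_0$ is fixed, $\Gamma_0$ is $C^\infty$ up to its endpoints, and both angles are acute. We measure length in units of $\ell$, time in units of $\frac{1-\kappa}{\kappa}\We$ and stress in units of $\kappa/\We$, and we absorb a constant into $p$. Then \eqref{phys} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
mD_tu=\dive\Sigma,\qquad \dive u=0,\qquad \Sigma=-pI+\nabla u+\nabla u^T+\sigma&\text{in }\Omega(t),\\[1mm]
D_t\sigma=\nabla u\,\sigma+\sigma\nabla u^T-\lambda(\sigma-I)&\text{in }\Omega(t),\\[1mm]
\Sigma n=0&\text{on }\Gamma(t),\\[1mm]
u_2=0,\qquad\Sigma_{12}=\eps u_1&\text{on }W(t),
\end{array}\right.
\end{equation}
with
\[
\eps=\frac{\beta\ell}{1-\kappa},\qquad m=\mathsf R\,\eps^2,\qquad \mathsf R=\frac{\kappa\,\re}{\beta^2\We},\qquad\lambda=\frac{1-\kappa}{\kappa}.
\]
We fix $\mathsf R\ge0$ and $\lambda\ge0$, and take $\eps$ small. The value $\lambda=0$ gives the model without relaxation. The flow map is denoted by $X$, and $v=u\circ X=\partial_tX$, $q=p\circ X$.

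\begin{definition}
A \emph{strong solution} on $[0,T)$ is a solution of \eqref{sys}, with the momentum equation and the stress boundary conditions in weak form, such that $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\overline{\Omega_0}$ onto the closure of a drop, $\sigma\circ X$ is continuous, and for every $T'<T$
\[
v\in H^1(0,T';H^1(\Omega_0)),\qquad \nabla v,\ q\in L^2(0,T';C(\overline{\Omega_0})).
\]
\end{definition}

For $\eps=0$ the system has explicit solutions with $\Sigma\equiv0$. Put the origin at the midpoint of $W_0$. Given a constant positive definite matrix $\hat\sigma_0$, let $\hat u=\hat A(t)x$ and $\hat p=\frac12\tr\hat\sigma$, where
\begin{equation}\label{affine}
\hat A=\begin{pmatrix}\hat a&-\hat\sigma_{12}\\0&-\hat a\end{pmatrix},\qquad \hat a=\frac{\hat\sigma_{22}-\hat\sigma_{11}}4,\qquad
\frac{d\hat\sigma}{dt}=\hat A\hat\sigma+\hat\sigma\hat A^T-\lambda(\hat\sigma-I).
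\end{equation}
This ODE is globally solvable, since $\hat\sigma$ stays positive and $\frac d{dt}\tr\hat\sigma\le2\lambda$. The drop $\hat\Omega(t)$ is a linear image of $\Omega_0$, and
\begin{equation}\label{affinexi}
\frac{d}{dt}\hat\xi_\pm=2\hat a\hat\xi_\pm\pm\hat\sigma_{12},\qquad \frac d{dt}\hat\sigma_{12}=-(\hat\sigma_{22}+\lambda)\hat\sigma_{12}.
\end{equation}
We call $\hat\sigma_0$ \emph{admissible} if $\hat\xi_-$ vanishes at a first time $T_*$ and $\hat a(T_*)\neq0$. In that case $\hat\sigma_{12}>0$ and $\hat\xi_+>0$ at all times. Admissible matrices exist for every $\Omega_0$, by Lemma \ref{data}. We consider $C^\infty$ data $(u_0,p_0,\sigma_0)$ which satisfy $\dive u_0=0$, the boundary conditions in \eqref{sys}, and, for a fixed $K$,
\begin{equation}\label{D}
\|u_0-\hat u(0)\|_{C^2}+\|p_0-\hat p(0)\|_{C^1}+\|\sigma_0-\hat\sigma_0\|_{C^1}\le K\eps .
\end{equation}
The function $p_0$ serves only to express compatibility. If $m=0$, only $\sigma_0$ is prescribed and no compatibility is required.

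Our main result is Theorem \ref{main}. It states that for small $\eps$ \emph{all these data lead to blow-up}. In the variables of \eqref{phys}, the strong solution is unique and exists up to a time
\[
T=\frac{1-\kappa}{\kappa}\,\We\,\big(T_*+o(1)\big)\qquad(\ell\to0).
\]
At the contact point $P_-$ the stress $\tau_p$ blows up like a negative power of $T-t$, while $p$ and $\nabla u$ blow up like $(T-t)^{-1}$. If $\theta_-$ is initially close to $\pi/2$, the initial stress can be taken constant and arbitrarily small.

The argument has the following steps.
\begin{itemize}
\item At a contact point the boundary conditions determine the total stress, and give $\Sigma_{22}=\eps u_1/\xi_-$. This yields an ODE for $\xi_-$ and $\sigma$, in which the rest of the drop enters only through the slip velocity.
\item Elastic recoil drives $\xi_-$ to zero at a nonzero rate. If the contact point is still sliding at that time, the strain rate is of order $(T-t)^{-1}$ and $\sigma$ blows up.
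\item To exclude an earlier breakdown, we prove a Schauder estimate for the Stokes system that is uniform as $\xi_-\to0$. It allows decay like $r^\alpha$ at distance $r$ from the contact point, with $\alpha$ comparable to $\xi_-$.
\item Since $\alpha$ decreases at a positive rate, each integration in time gains a factor $|\log r|^{-1}$. This compensates for the logarithmic growth of $\nabla u$, and keeps the solution close to \eqref{affine} until the angle reaches $\pi/2$.
\end{itemize}

Several ingredients come from earlier work. The law for the contact angle is the viscoelastic version of the one found by Fricke, K\"ohne and Bothe \cite{FKB} for Newtonian flows that are $C^1$ up to the contact line. The failure of similarity solutions at critical wedge angles goes back to Moffatt and Duffy \cite{MD}, and the right angle with Navier slip is discussed in \cite{P}. Elgindi and Jeong \cite{EJ} used corners to reduce a blow-up problem to a simpler system. Estimates with a decreasing exponent appear in \cite{BC}. We estimate the acceleration as Hoff does \cite{H}, and our uniqueness proof adapts that of Danchin and Mucha \cite{DM}. Contact points with surface tension behave differently, see \cite{GT,G}.

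\subsection{Outline of the paper}
In Section \ref{sec2} we prove the elliptic estimate, and local existence for a regularized system. In Section \ref{sec3} we prove that its solutions stay close to the affine flow. In Section \ref{sec4} we remove the regularization, construct the initial data and prove the blow-up. The Appendix contains the preliminary lemmas and the proof of uniqueness.

\section{Local existence for a regularized system in lagrangian coordinates}\label{sec2}

Fix an admissible $\hat\sigma_0$. Dilating $\Omega_0$ only multiplies $\eps$ by a constant, so we may assume that $\operatorname{diam}\hat\Omega(t)<1/10$ for $t\le T_*+1$. A drop is \emph{close to} $\hat\Omega(t)$, for such $t$, if its free boundary is the image of $\hat\Gamma(t)$ under a $C^1$ immersion that displaces points and unit tangents by at most $\eta_1$. We fix $\eta_1$ so small that these drops are uniformly Lipschitz, have diameter less than $1/5$, and satisfy $|\xi_\pm|\le\Xi$ for some $\Xi$. Then Korn's inequality $\|\nabla\phi\|_{L^2}\le C\|\nabla\phi+\nabla\phi^T\|_{L^2}$ holds uniformly for fields with $\phi_2=0$ on $W$. Moreover the divergence has a uniformly bounded right inverse from $L^2$ to these fields.

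For $x\in\Omega$ let $P$ be the nearest contact point, $r=|x-P|$ and $\rho=\log(1/r)\ge1$. Given exponents $\alpha_\pm\in(0,\frac14]$, we write $\alpha$ for the one attached to $P$. For $\delta\in\{0,\frac12\}$ set
\begin{gather*}
w_\delta=r^\alpha\rho^{-\delta},\qquad
[F]_\delta=\sup_{|x-y|\le r(x)/2}\frac{|F(x)-F(y)|}{w_\delta(x)}\Big(\frac{r(x)}{|x-y|}\Big)^{1/2},\\
\|F\|_{\cC_\delta}=\|F\|_{L^2}+[F]_\delta,\qquad
\langle F\rangle_\delta=\|F\|_{L^\infty}+[F]_\delta+\sup_x\frac{|F(x)-F(P)|}{w_\delta(x)} .
\end{gather*}
The properties of these norms are listed in Appendix \ref{spaces}. Near a contact point we always translate it to the origin, and at $P_+$ we also reflect $x_1\mapsto-x_1$. The drop is then $\{x_2>0,\ x_1>h(x_2)\}$, and we write $h'=\xi+b$ with $b(0)=0$.

\begin{definition}\label{regular}
A drop close to some $\hat\Omega(t)$ is \emph{regular}, with constants $L,R_0$, if $0<\alpha_\pm\le c_0\xi_\pm$ and the following hold.
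\begin{enumerate}
\item The unit tangent $\mathbf t$ of $\Gamma$ satisfies $|\mathbf t(x)-\mathbf t(y)|\le L(|x-y|/r(x))^{1/2}$ for $|x-y|\le r(x)/2$.
\item At both contact points, for $0<y\le R_0$,
\[
|b(y)|+y^{1/2}[b]_{C^{1/2}[y/2,y]}\le\eta_0\,\frac{y^\alpha}{\log(1/y)} .
\]
\end{enumerate}
The constants $c_0,\eta_0>0$ depend only on $\Xi$. They are fixed in Proposition \ref{elliptic}.
\end{definition}

\subsection{The regularized system}
For $\nu>0$ we replace the acceleration by $\dot z$, where $\nu\dot z+z=u$ and the dot is the material derivative. The momentum equation and the stress boundary conditions become
\begin{equation}\label{reg}
\int_{\Omega(t)}\big(m\dot z\cdot\phi+\Sigma:\nabla\phi\big)+\eps\int_{W(t)}u_1\phi_1=0
\quad\text{for all }\phi\in H^1\text{ with }\phi_2=0\text{ on }W(t).
\end{equation}
The other equations are unchanged. If $m=0$ there is no regularization and $z$ is omitted.

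\begin{theorem}\label{local}
Let $\eps,\nu>0$. Suppose that at time $t_0$ we are given a regular drop $\Omega$, a symmetric $\sigma\in\cC_{1/2}$, and $z\in L^4$. Then the regularized system has a solution on $[t_0,t_0+\tau]$. In lagrangian coordinates based on $\Omega$, the functions $\nabla X,\nabla v,q,\sigma\circ X$ are smooth in time with values in $\cC_{1/2}$, and $z\circ X$ is smooth in time with values in $L^4$. The time $\tau>0$ depends only on the parameters, on $L,R_0$, on a lower bound for $\alpha_\pm$, and on the norms of $\sigma$ and $z$.
\end{theorem}

\subsection{Estimate for the velocity and the pressure}
Let $\sigma$ be symmetric and $\Sigma=-pI+\nabla u+\nabla u^T+\sigma$. We consider the linear problem
\begin{equation}\label{stokes}
\int_\Omega(\Sigma+H):\nabla\phi+\int_Wg\phi_1=\int_\Omega f\cdot\phi,\qquad\dive u=k,\qquad u_2=0\text{ on }W,
\end{equation}
with test fields as in \eqref{reg}. Here $g$ is the trace of a function on $\Omega$, and $f\in L^4$. A solution $(u,p)\in H^1\times L^2$ exists if and only if $\int_Wg=\int_\Omega f_1$. It is unique up to adding a multiple of $e_1$ to $u$.

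\begin{proposition}\label{elliptic}
There are $c_0,\eta_0>0$ such that in every regular drop the solutions of \eqref{stokes} satisfy
\begin{align}
\|(\nabla u,p)\|_{\cC_\delta}&\le C\big(\|(\sigma,k)\|_{\cC_\delta}+\|f\|_{L^4}+\xi_{\min}^{-\delta}\langle(H,g)\rangle_\delta\big),\qquad\delta\in\{0,\tfrac12\},\label{ell1}\\
\|(\nabla u,p)\|_{L^4}&\le C\big(\|(\sigma,k)\|_{\cC_0}+\|f\|_{L^2}+\langle(H,g)\rangle_0\big),\label{ell2}
\end{align}
where $\xi_{\min}=\min\{1,\xi_-,\xi_+\}$. The constant $C$ depends on $L$ and $R_0$, but not on $\xi_\pm$ or $\alpha_\pm$.
\end{proposition}

\begin{proof}
Put $G=\langle(H,g)\rangle_\delta$ and $D=\|(\sigma,k)\|_{\cC_\delta}+\|f\|_{L^4}+G$. The energy estimate gives $\|(\nabla u,p)\|_{L^2}\le CD$. Away from the contact points, \eqref{ell1} then follows from the local estimates of Appendix \ref{prelim}. So we work near one contact point $P=0$. Constants called $C_1$ depend only on $\Xi$.

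Let $K_R=\{0<x_2<R,\ 0<x_1-\xi x_2<R\}$, and let $\|\cdot\|_R$ be the root mean square on $K_R$. The map $\Phi(x)=(x_1+h(x_2)-\xi x_2,x_2)$ preserves area and sends $K_R$ onto a neighborhood of $P$ in $\Omega$. We use it to regard $\Sigma$ as a function on $K_R$. Let $\vartheta,Z,\mu$ be given by Lemma \ref{wedge}. We may assume $R_0\le\vartheta$. Set
\[
R_j=\vartheta^jR_0,\qquad\rho_j=\log(1/R_j),\qquad w_j=R_j^\alpha\rho_j^{-\delta},\qquad N_j=\|\Sigma\|_{R_j}.
\]
We choose $c_0\le1/(4\Xi)$ so small that $w_{j+1}\ge w_j/2$, and that $\alpha\le\mu/2$ whenever $Z\ne0$.

\smallskip\noindent\emph{Step 1. Approximation at one scale.}
There is a unique constant symmetric matrix $\Sigma_*$ such that $\Sigma_*+H(P)$ annihilates the normal $(-1,\xi)$ and has $(1,2)$ entry $g(P)$. Explicitly,
\begin{equation}\label{star}
\Sigma_*=\frac{g+H_{21}-H_{12}}{\xi}(P)\;e_2\otimes e_2+O(G).
\end{equation}
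We claim that for each $j$ there is a homogeneous stress $T_j$ on $K_{R_j}$, in the sense of Appendix \ref{prelim}, with
\begin{equation}\label{approx}
\|\Sigma-\Sigma_*-T_j\|_{R_j}\le C_1d_j,\qquad d_j:=CDw_j+\eta_0R_j^\alpha\rho_j^{-1}N_j .
\end{equation}
The means $\sigma_j,k_j$ of $\sigma,k$ on $\Phi(K_{R_j})$ approximate these functions within $CDw_j$ in root mean square. There are an upper triangular matrix $A_j$ with trace $k_j$ and a number $p_j$ such that $-p_jI+A_j+A_j^T+\sigma_j=0$. Let $u'=u-A_jx$ and $p'=p-p_j$. By Korn's inequality,
\[
\|(\nabla u',p')\|_{R_j}\le C_1N_j+CDw_j .
\]
We pull $(u',p')$ back by $\Phi$, and subtract the divergence free linear flow, tangent to the wall, whose Newtonian stress is $\Sigma_*$. Since $|\nabla\Phi-I|\le\eta_0R_j^\alpha/\rho_j$, the result solves the homogeneous problem on $K_{R_j}$ up to residuals in the weak equation and in the divergence. After rescaling to $K_1$ these have size at most $C_1d_j$, in the dual of $H^1$ and in $L^2$ respectively. The force contributes $CR_j^{1/2}\|f\|_{L^4}\le CDw_j$. Removing the residuals by \eqref{correct} gives \eqref{approx}.

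\smallskip\noindent\emph{Step 2. Iteration.}
Let $E_j=\min_c\|\Sigma-\Sigma_*-cZ\|_{R_j}$. Let $c_j$ be a minimizer and $\pi_j=c_jR_j^\mu$, with $\pi_j=0$ if $Z=0$. Let $O_j$ be the distance in $\|\cdot\|_{R_j}$ from $\Sigma$ to the constant matrices. By \eqref{approx} and Lemma \ref{wedge},
\begin{equation}\label{rec}
E_{j+1}\le\tfrac14E_j+C_1d_j,\qquad|\pi_{j+1}-\vartheta^\mu\pi_j|\le C_1E_j,\qquad O_j\le E_j+C_1\xi|\pi_j| .
\end{equation}
By \eqref{star} and \eqref{Zclose}, a multiple of $Z$ cancels the large part of $\Sigma_*$ on $K_{R_0}$. Hence $E_0\le CD$ and $\xi|\pi_0|\le C(\xi D+G)$.

Fix $J$ and let $Y=\max_{j\le J}O_j/w_j<\infty$. Comparing the means of $\Sigma$ at successive scales, we get for $j\le J$
\[
N_j\le C_1N_0+C_1\sum_{i\le j}O_i\le CD+C_1Y\rho_j^{1-\delta}.
\]
Thus $d_j\le(CD+C_1\eta_0Y)w_j$. By \eqref{rec}, the same bound holds for $E_j$. If $Z\neq0$, then $\mu$ is comparable to $\xi$, and
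\[
\xi\sum_{i<j}\Big(\frac{R_j}{R_i}\Big)^\mu w_i\le\xi w_j\sum_{i<j}e^{-\mu(\rho_j-\rho_i)/2}\Big(\frac{\rho_j}{\rho_i}\Big)^\delta\le C_1w_j,\qquad R_j^\mu\le C_1\xi^{-\delta}w_j .
\]
Indeed, in the sum the terms with $\rho_i\ge\rho_j/2$ contribute $O(1/\mu)$, and the others contribute $O(\rho_je^{-\mu\rho_j/4})=O(1/\mu)$. Solving the recursion for $\pi_j$, we conclude in both cases that
\[
Y\le C(D+\xi_{\min}^{-\delta}G)+C_1\eta_0Y .
\]
We fix $\eta_0$ with $C_1\eta_0\le\frac12$ and let $J\to\infty$. This gives $O_j+d_j\le C(D+\xi_{\min}^{-\delta}G)w_j$ for all $j$.

\smallskip\noindent\emph{Step 3. H\"older estimate.}
Consider the region $K_{R_j/2}\setminus K_{\vartheta R_j/4}$, rescaled to unit size. The local estimate with full norms bounds $(\nabla u',p')$ there in $C^{1/2}$ by $C(N_j+D)$. By condition (2) of Definition \ref{regular}, the terms produced by $\Phi$ therefore have $C^{1/2}$ norm at most $Cd_j$. By Korn's inequality, the pulled-back gradient and pressure are within $C(O_j+d_j)$ of constants in $L^2$. Now \eqref{schauder} bounds the rescaled $C^{1/2}$ seminorm of $(\nabla u,p)$ by $C(O_j+d_j)$. This proves \eqref{ell1}.

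Finally, consider the map $f\mapsto(\nabla u,p)$ for the problem with $\sigma=H=k=0$ and constant $g=|W|^{-1}\int f_1$. It is bounded from $L^{8/7}$ to $L^2$ by the energy estimate. It is bounded from $L^4$ to $L^{12}$ by \eqref{ell1} with $\delta=0$ and \eqref{A2}. By interpolation it is bounded from $L^2$ to $L^4$. We subtract this solution and apply \eqref{ell1} with $\delta=0$ to the remainder. This gives \eqref{ell2}.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
For fixed exponents, $\cC=\cC_{1/2}$ is an algebra, and $\langle F\rangle_{1/2}\le C(\alpha_\pm)\|F\|_{\cC}$. Let $\mathcal X$ be the space of fields with gradient in $\cC$ whose second component vanishes on $W$. We use the same letters for $\sigma,z$ in lagrangian coordinates, and put $B=\cof\nabla X$. Given $(X,\sigma,z)\in\mathcal X\times\cC\times L^4$, we seek $(v,q)\in\mathcal X\times\cC$ with
\begin{equation}\label{lag}
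\int_\Omega(-qI+\nabla vB^T+B\nabla v^T+\sigma)B:\nabla\phi+\frac m\nu\int_\Omega(v-z)\cdot\phi+\eps\int_Wv_1\phi_1\,\partial_1X_1=0,\quad B:\nabla v=0 .
\end{equation}
The part that is linear in $(v,q)$ takes values in the space of data of \eqref{stokes}, with $H,k,g\in\cC$, $f\in L^4$ and the quotient norm.

Let first $X=\mathrm{id}$. Without the last two integrals this operator is Fredholm of index zero, by Proposition \ref{elliptic}. Those integrals are compact perturbations, and with them the operator is injective by the energy identity. Hence it is invertible. Its inverse is bounded in terms of the quantities in the statement: use \eqref{ell1}, the energy estimate and $\|v\|_{C^{1/2}}\le\iota\|\nabla v\|_{L^\infty}+C_\iota\|v\|_{L^2}$ with $\iota$ small.

The operator depends polynomially on $X$. So $(v,q)$ is a smooth function of $(X,\sigma,z)$ for $X$ near the identity. The equations
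\[
\partial_tX=v,\qquad\partial_t\sigma=\nabla vB^T\sigma+\sigma B\nabla v^T-\lambda(\sigma-I),\qquad\partial_tz=(v-z)/\nu
\]
form an ODE in a Banach space, which we solve by Picard iteration. Since $\partial_t\det\nabla X=B:\nabla v=0$, we have $B^T=(\nabla X)^{-1}$, and \eqref{lag} is \eqref{reg}. The map $X$ stays close to the identity in $C^1$, so its image is a drop with acute angles.\qed

\section{Stability results for \eqref{sys}}\label{sec3}

We solve the regularized system with $0<\nu\le\eps^2$. If $m>0$ we take $z(0)=u_0-\nu m^{-1}\dive\Sigma_0$, where $\Sigma_0$ is the total stress of the data. Then $(u,p)=(u_0,p_0)$ at $t=0$. We use the exponents
\[
\alpha_\pm(t)=c_0e^{-\omega t}\xi_\pm(t),
\]
where $\omega$ is fixed in \eqref{alpha} below, and we set
\[
M(t)=\|(\nabla u-\hat A,\,p-\hat p)\|_{\cC_{1/2}},\qquad f=-m\dot z .
\]
Constants are independent of $\eps$, $\nu$ and $t$. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in $\nu$ and $t$.

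\begin{theorem}\label{stab}
For small $\eps$ the regularized system has a solution on an interval $[0,T^\nu)$, with $T^\nu=T_*+o(1)$ and $\xi_-(t)\to0$ as $t\to T^\nu$. The drop $\Omega(t)$ is close to $\hat\Omega(t)$, and
\begin{gather*}
\|X-\hat X\|_{L^\infty}+\|u-\hat u\|_{W^{1,4}}+\|\sigma-\hat\sigma\|_{\cC_{1/2}}\le C\eps,\qquad
M\le C\big(\eps\xi_{\min}^{-1/2}+\|f\|_{L^4}\big),\\
\|f\|_{L^\infty_tL^2}+\|f\|_{L^2_tL^4}\le C\eps,\qquad\|\dot u\|_{L^2_tH^1}\le C\eps^{-1/2}.
\end{gather*}
\end{theorem}

The proof is a continuity argument. Let $\eta\ge\eps$ be a small constant, fixed in Lemma \ref{transport}. We assume that on $[0,t_1]$ the angles are acute and:
\begin{itemize}
\item[(B1)] $\Omega(t)$ is close to $\hat\Omega(t)$ through the map $X\circ\hat X^{-1}$, and $\|u-\hat u\|_{W^{1,4}}\le1$;
\item[(B2)] $\int_s^tM\le\eta\sqrt{t-s}$ for $0\le s\le t\le t_1$;
\item[(B3)] $\|f\|_{L^\infty_tL^2}+\|f\|_{L^2_tL^4}\le\eps^{1/2}$.
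\end{itemize}

\subsection{Estimate at the contact points}
Since $\Sigma$ is continuous, the boundary conditions hold pointwise, up to the contact points. At $P_-$ write
\[
\nabla u=\begin{pmatrix}a&S\\0&-a\end{pmatrix},\qquad N=\sigma_{11}-\sigma_{22},\qquad g=\eps u_1,\qquad\xi=\xi_- .
\]
The matrix $\Sigma$ is symmetric, annihilates $(-1,\xi)$ and has $\Sigma_{12}=g$. Hence $\Sigma=\frac g\xi(\xi,1)\otimes(\xi,1)$, that is,
\begin{equation}\label{corner1}
4a=g(\xi-\xi^{-1})-N,\qquad S=g-\sigma_{12},\qquad2p=\tr\sigma-g(\xi+\xi^{-1}).
\end{equation}
The tangent $(\xi,1)$ is transported by $\nabla u$, so $\dot\xi=2a\xi+S$. Therefore
\begin{equation}\label{corner2}
\begin{gathered}
\dot\xi=\tfrac12g(1+\xi^2)-\tfrac12N\xi-\sigma_{12},\qquad\dot\sigma_{12}=(g-\sigma_{12})\sigma_{22}-\lambda\sigma_{12},\\
\tfrac d{dt}\tr\sigma\le\tfrac12|g|(\xi+\xi^{-1})\tr\sigma+\tfrac12g^2+2\lambda .
\end{gathered}
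\end{equation}
In the last line we used the positivity of $\sigma$. It follows from the constitutive law, which gives
\begin{equation}\label{positive}
\sigma\circ X\ge e^{-\lambda t}\,\nabla X\,\sigma_0\nabla X^T .
\end{equation}
The same relations hold at $P_+$ after reflection. They also hold for strong solutions of \eqref{sys}, at almost every time.

\begin{lemma}\label{ode}
Suppose that $|g|\le C\eps$ at both contact points on $[0,t_1]$. Then $t_1\le T_*+o(1)$, and the differences $\xi_\pm-\hat\xi_\pm$, $\dot\xi_\pm-\frac d{dt}\hat\xi_\pm$ and $\sigma_{12}(P_\pm)-\hat\sigma_{12}$ are $o(1)$. Moreover $|\sigma(P_-)|\le C\xi_-^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{corner1}, the pair $(\xi,\sigma)$ solves an ODE with forcing $g$. This ODE is smooth for $\xi>0$, and it reduces to \eqref{affine}, \eqref{affinexi} when $g=0$. Continuous dependence proves the claims at $P_+$. It also proves them at $P_-$ for $t\le T_*-\iota$, for each fixed $\iota>0$.

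Let $s_*=\hat\sigma_{12}(T_*)>0$. For small $\iota$ and $\eps$, at time $T_*-\iota$ we have $\xi\le C\iota$ and $\dot\xi<-s_*/2$. As long as the last inequality persists, the elapsed time is $O(\iota)$, and \eqref{corner2} gives $\tr\sigma\le C\xi^{-C\eps}\le C\xi^{-1/2}$, with $C$ independent of $\iota$. Hence $|N\xi|$ and the time integral of $\sigma_{22}$ are $O(\iota^{1/2})$. By \eqref{corner2}, both $\sigma_{12}$ and $-\dot\xi$ equal $s_*+O(\iota^{1/2})+o(1)$. So the inequality persists up to $t_1$. Since $\iota$ is arbitrary, the lemma follows.
\end{proof}

By (B1) the lemma applies. Together with \eqref{affinexi} it gives $\xi_+\ge c$ and $\dot\xi_\pm\le\omega\xi_\pm-c$ for some fixed $\omega$ and $c>0$. With this $\omega$, and a smaller $c$,
\begin{equation}\label{alpha}
\dot\alpha_\pm\le-c,\qquad\text{and hence}\qquad\alpha_\pm(s)\ge\alpha_\pm(t)+c(t-s)\quad\text{for }s\le t .
\end{equation}

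\subsection{Estimate for the flux and the elastic stress tensor}

\begin{lemma}\label{transport}
Assume (B1) and (B2). If $\eta$ is small enough, then $\Omega(t)$ is regular, with constants $L,R_0$ independent of $\eps,\nu,t$, and
\begin{equation}\label{sigma}
\|(\sigma-\hat\sigma)(t)\|_{\cC_{1/2}}\le C\eps+C\int_0^t(t-s)^{-1/4}M(s)\,ds\le C\eta .
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $\eta$, and $w=w_{1/2}$. Fix $t$ and a particle $x(s)$, $0\le s\le t$. We write $r,\rho,\alpha,w$ for the values at $(t,x(t))$, and $r(s),\rho(s),\alpha(s),w(s)$ for the earlier ones.

\smallskip\noindent\emph{Trajectories.}
By \eqref{A2},
\begin{equation}\label{grad}
|\nabla u-\hat A|\le CM(s)\min\{\rho(s),1/\alpha(s)\}^{1/2}.
\end{equation}
Integrating from the contact point to $x(s)$, we obtain $|\dot\rho(s)|\le C(1+M\sqrt{\rho(s)})$. So $\rho(s)$ is comparable to $\rho$. In particular the nearest contact point can change only if $\rho$ is bounded, and in that case all the weights are comparable to one.

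Let $\Lambda_s$ denote any factor of the form $C\exp(C\sqrt{(t-s)\rho})$. By (B2), such a factor bounds $\exp(C\int_s^t(1+M)\sqrt\rho)$, and so it bounds all the Gronwall factors below. It also bounds $r(s)/r$ and its inverse. If $y(s)$ is a second particle with $|x-y|\le r/2$ at time $t$, the same is true of the ratio of the distances between the two particles at times $s$ and $t$. The decrease of the exponent absorbs these factors. Indeed, \eqref{alpha} and (B2) give, with a smaller $c$,
\begin{equation}\label{gain}
\Lambda_s\,r(s)^{\alpha(s)}\le Cr^\alpha e^{-c(t-s)\rho},\qquad\int_0^t(M+\eta)\,e^{-c(t-s)\rho}\,ds\le C\eta\rho^{-1/2}.
\end{equation}
For the second bound, split $[0,t]$ into intervals of length $1/\rho$. Write $\Delta F=F(x(s))-F(y(s))$ and $\varkappa=(|x(t)-y(t)|/r)^{1/2}$. By \eqref{A1} and \eqref{gain},
\begin{equation}\label{diff}
\Lambda_s|\Delta\nabla u|\le CM(s)\,\varkappa\,w\,e^{-c(t-s)\rho}.
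\end{equation}

\smallskip\noindent\emph{The stress.}
We use \eqref{grad}, the bound $\alpha(s)\ge c(t-s)$, and (B2) on dyadic intervals in $t-s$. They give $\int_0^t|\nabla u|\le C+C\eta\log\rho$ along $x(s)$. Hence $|\sigma(x(s))|\le C\rho^{1/4}$ if $\eta$ is small. Consequently
\[
\Big|\frac d{ds}\Delta\sigma\Big|\le C(1+M)\sqrt\rho\,|\Delta\sigma|+C\rho^{1/4}|\Delta\nabla u| .
\]
By \eqref{D}, the initial difference contributes at most $\eps\Lambda_0r\varkappa\le C\eps\varkappa w$. Since $\rho^{1/4}e^{-c(t-s)\rho}\le C(t-s)^{-1/4}$, Gronwall's lemma and \eqref{diff} prove the first inequality of \eqref{sigma} for the seminorm. In the same way $|\sigma-\hat\sigma|\le\Lambda_0(\eps+\sqrt\rho\int_0^tM)$, and this bounds the $L^2$ norm. The second inequality follows from (B2) on dyadic intervals.

\smallskip\noindent\emph{The tangent.}
For two particles on $\Gamma$ we have $|\frac d{ds}\Delta\mathbf t|\le C(1+M)\sqrt\rho\,|\Delta\mathbf t|+C|\Delta\nabla u|$. By \eqref{gain}, \eqref{diff} and the smoothness of $\Gamma_0$,
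\begin{equation}\label{tangent}
|\Delta\mathbf t(t)|\le C\varkappa\big(r^{1/2}+\eta r^\alpha/\rho\big).
\end{equation}

\smallskip\noindent\emph{The slope near a contact point.}
Summing \eqref{tangent} over the scales would lose too much, so we estimate $b$ directly. Let $x(s)\in\Gamma(s)$ with $\rho$ large, and let $a,S,g,\xi$ be the values at the nearby contact point $P$. Put $d=\sigma_{12}(x(s))-\sigma_{12}(P(s))$. On the wall, $\partial_1u_2=0$ and $\partial_2u_1+\sigma_{12}=\eps u_1$. Comparing $x(s)$ with a point of the wall at the same distance from $P$, and using \eqref{sigma} and (B1), we obtain
\begin{equation}\label{off}
|\partial_1u_2|\le CMw(s),\qquad|\partial_2u_1-S|\le|d|+C(M+\eta)w(s).
\end{equation}
The constitutive law gives
\[
\dot d=(\partial_2u_1-S)\sigma_{22}+S\big(\sigma_{22}-\sigma_{22}(P)\big)+\partial_1u_2\,\sigma_{11}-\lambda d .
\]
Here $S$ is bounded by Lemma \ref{ode}. Also $|\sigma-\sigma(P)|\le C\eta\,r(s)^{\alpha(s)}\alpha(s)^{-1/2}$, by \eqref{A3} and \eqref{sigma}. The function $\alpha(s)^{-1/2}$ is integrable, by \eqref{alpha}. So Gronwall's lemma and \eqref{gain} give $|d(t)|\le C\eta r^\alpha$, and the same holds at every earlier time.

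The slope $\zeta=h'$ at the particle is bounded by (B1), and it satisfies $\dot\zeta=\partial_2u_1+2\partial_1u_1\,\zeta-\partial_1u_2\,\zeta^2$. Thus $b=\zeta-\xi$ satisfies
\[
\dot b=(\partial_2u_1-S)+2\xi(\partial_1u_1-a)+2\partial_1u_1\,b-\partial_1u_2\,\zeta^2 .
\]
By \eqref{A3}, $\xi|\partial_1u_1-a|\le C\xi Mw(s)/\alpha(s)\le CMw(s)$. With \eqref{off} we get
\[
|\dot b|\le C(1+M)\sqrt\rho\,|b|+C(M+\eta)w(s)+C\eta\,r(s)^{\alpha(s)},
\]
and \eqref{gain} yields
\begin{equation}\label{slope}
|b(t)|\le C\big(r^{1/2}+\eta r^\alpha/\rho\big).
\end{equation}
We now fix $\eta$ and $R_0$ small in terms of $\eta_0$. Then \eqref{tangent} and \eqref{slope} give both conditions of Definition \ref{regular}.
\end{proof}

We can now apply Proposition \ref{elliptic} to $(u-\hat u,p-\hat p,\sigma-\hat\sigma)$, which has the same total stress $\Sigma$. The data are $H=k=0$, $f=-m\dot z$ and $g=\eps u_1$. By (B1), $\langle g\rangle_\delta\le C\|g\|_{C^{1/2}}\le C\eps$.

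\subsection{Estimate for the acceleration}

\begin{lemma}\label{acc}
Under (B1)--(B3), $\|f\|_{L^\infty_tL^2}+\|f\|_{L^2_tL^4}\le C\eps$ and $\|\dot u\|_{L^2_tH^1}\le C\eps^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{sigma} and \eqref{ell2}, the functions $\nabla u,p,\sigma$ are bounded in $L^\infty_tL^4$. By \eqref{ell1} with $\delta=0$ and \eqref{A2}, $\|\nabla u\|_{L^2(W)}\le C(1+\|f\|_{L^4})$, which is bounded in $L^2_t$.

We differentiate \eqref{reg} in time, with $\phi$ constant along trajectories, and use $D_t\nabla u=\nabla\dot u-(\nabla u)^2$. This gives
\[
m\int\ddot z\cdot\phi+\int(\nabla\dot u+\nabla\dot u^T-\dot pI):\nabla\phi+\eps\int_W\dot u_1\phi_1=\int Q:\nabla\phi-\eps\int_Wu_1\,\partial_1u_1\,\phi_1,
\]
where $|Q|\le C(1+|\nabla u|+|p|+|\sigma|)^2$ is bounded in $L^\infty_tL^2$. Take $\phi=\dot u=\dot z+\nu\ddot z$. The first term is at least $\frac m2\frac d{dt}\|\dot z\|_{L^2}^2$. Since $\dive\dot u=\tr((\nabla u)^2)$,
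\[
\int\dot p\,\dive\dot u=\frac d{dt}\int p\tr((\nabla u)^2)-2\int p\tr\big(\nabla u\,(\nabla\dot u-(\nabla u)^2)\big).
\]
By Korn's inequality we arrive at
\[
\frac d{dt}\Big(\frac m2\|\dot z\|_{L^2}^2-\int p\tr((\nabla u)^2)\Big)+c\|\nabla\dot u\|_{L^2}^2+\frac\eps2\|\dot u_1\|_{L^2(W)}^2\le C+C\eps\|\nabla u\|_{L^2(W)}^2 .
\]
The integral inside the derivative is bounded. If $m>0$, then $m\|\dot z(0)\|_{L^2}^2=m^{-1}\|\dive\Sigma_0\|_{L^2}^2\le C$ by \eqref{D}. Hence $\|f\|_{L^2}\le C\sqrt m\le C\eps$ and $\|\dot u\|_{L^2_tH^1}\le C\eps^{-1/2}$. Finally, $\nu\dot f+f=-m\dot u$ along trajectories, so
\[
\|f\|_{L^2_tL^4}\le\sqrt\nu\,\|f(0)\|_{L^4}+m\|\dot u\|_{L^2_tL^4}\le C\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{stab}}
Let $M_0=\eps\xi_{\min}^{-1/2}+\|f\|_{L^4}$ and $I(t)=\int_0^t(t-s)^{-1/4}M(s)\,ds$. By \eqref{alpha} and Lemma \ref{acc}, $\int_s^tM_0\le C\eps\sqrt{t-s}$. By \eqref{ell1} and \eqref{sigma}, $M\le C(M_0+I)$. Therefore
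\[
I(t)\le C\eps+C\int_0^t(t-s)^{-1/4}I(s)\,ds .
\]
The Cauchy--Schwarz inequality and Gronwall's lemma give $I\le C\eps$. It follows that
\[
M\le CM_0,\qquad\int_s^tM\le C\eps\sqrt{t-s},\qquad\|\sigma-\hat\sigma\|_{\cC_{1/2}}\le C\eps,
\]
and, by \eqref{ell2}, $\|\nabla u-\hat A\|_{L^4}\le C\eps$.

It remains to control the horizontal translation. We have $u=\hat u+U(t)e_1+O(\eps)$ uniformly, for some $U$. Hence $X=\hat X+Y(t)e_1+O(\eps)$, where $\dot Y=\hat aY+U$ and $Y(0)=0$. The mean $V$ of $u_1$ on $W(t)$ is $\dot Y+O(\eps)$. The mean of $u_1$ on $\Omega(t)$ is $V+\varphi+O(\eps)$, where $\varphi(t)$ is the mean of $\hat u_1$ on $\hat\Omega(t)$. If $m=0$, then \eqref{reg} with $\phi=e_1$ gives $V=0$. If $m>0$, let $J$ be the mean of $z_1$ on $\Omega(t)$. The same test field gives $V=-\nu'\dot J$, where $\nu'=m|\Omega|/(\eps|W|)\le C\eps$. Averaging $\nu\dot z+z=u$, we find
\[
(\nu+\nu')\dot J=\varphi-J+O(\eps),\qquad J(0)=\varphi(0)+O(\eps).
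\]
Since $\dot\varphi$ is bounded, $J-\varphi=O(\eps)$ at all times. So $|V|\le(\nu+\nu')|\dot J|\le C\eps$. In both cases $Y$ and $U$ are $O(\eps)$, which proves the bounds on $X-\hat X$ and $u-\hat u$.

Next we compare the unit tangents of $\Gamma$ and $\hat\Gamma$ at corresponding particles. If $\rho\ge\rho_*$, they differ by at most $C/\rho_*+o(1)$, by \eqref{slope} and Lemma \ref{ode}. If $\rho\le\rho_*$, they differ by at most $C(\rho_*)\eps$, by Gronwall's lemma. We choose $\rho_*$ large and then $\eps$ small. Then (B1)--(B3) hold on $[0,t_1]$ with their right-hand sides, and $\eta_1$, halved.

These improved bounds hold at $t=0$. For $m>0$ this is \eqref{D}. For $m=0$, \eqref{ell2} and $\int_Wu_1=0$ give $\|u-\hat u\|_{W^{1,4}}\le C\eps(1+\|u\|_{W^{1,4}})$, which suffices. Starting from $t=0$ we apply Theorem \ref{local} repeatedly. On each step $M$ is bounded, because the exponents decrease. So the improved bounds imply (B1)--(B3) on a slightly longer interval, and these conditions persist. The estimates above bound the length of the steps from below, in terms of $\eps$, $\nu$ and a lower bound for $\xi_-$. The solution therefore continues until $\xi_-$ tends to zero. By Lemma \ref{ode}, this happens at a time $T_*+o(1)$.\qed

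\section{Choice of the initial data and existence of blow-up}\label{sec4}

We first check that data with the required properties exist.

\begin{lemma}\label{data}
For every $\Omega_0$ and $\lambda\ge0$ there is an admissible $\hat\sigma_0$. For each admissible $\hat\sigma_0$ there are compatible data satisfying \eqref{D}, with $K$ independent of $\eps$. Moreover, for any $s>0$ the data
\begin{equation}\label{example}
u_0=(-sx_2,0),\qquad p_0=1+s,\qquad\sigma_0=\hat\sigma_0=\begin{pmatrix}1+s&s\\s&1+s\end{pmatrix}
\end{equation}
are compatible, and they are admissible if $\theta_-(0)$ is close enough to $\pi/2$.
\end{lemma}

\begin{proof}
Let $\xi_0=\xi_-(0)$ and $\hat N=\hat\sigma_{11}-\hat\sigma_{22}$. Take first $\lambda=0$ and the initial value
\[
\sigma^\sharp=\begin{pmatrix}1+8\xi_0^2&2\xi_0\\2\xi_0&1\end{pmatrix}.
\]
Differentiating with \eqref{affine} and \eqref{affinexi}, one checks that $\hat\sigma_{12}-\hat\xi_-\hat\sigma_{22}=\xi_0$ and $\hat N\hat\sigma_{22}=2\hat\sigma_{12}^2$ at all times. The determinant is constant and the trace is bounded, so $\hat\sigma_{22}\ge c$ and $\hat\sigma_{12}\to0$. Hence $\hat\xi_-$ vanishes in finite time, transversally, and at that time $\hat a=-\hat N/4<0$. For $\lambda>0$ take $\hat\sigma_0=n\sigma^\sharp$. As $n\to\infty$, the equation for $n^{-1}\hat\sigma(t/n)$ tends to the one with $\lambda=0$. So $\hat\sigma_0$ is admissible for large $n$.

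Now let $u_0=\hat u(0)$, $p_0=\hat p(0)$ and $\sigma_0=\hat\sigma_0+\eps S_0$. Compatibility means that $S_0n=0$ on $\Gamma_0$ and $(S_0)_{12}=\hat a(0)x_1$ on $W_0$. Near a contact point write $\Gamma_0$ as $x_1=h(x_2)$, and take
\[
S_0=\frac{\hat a(0)x_1}{h'(0)}\,(h'(x_2),1)\otimes(h'(x_2),1).
\]
Near the rest of $W_0$ take $\hat a(0)x_1(e_1\otimes e_2+e_2\otimes e_1)$, and elsewhere take zero. A partition of unity joins these pieces.

For \eqref{example} we have $\Sigma_0=0$ and $u_0=0$ on the wall. Since $\hat N(0)=0$ and $\frac d{dt}\hat N=-(\frac12\tr\hat\sigma+\lambda)\hat N-2\hat\sigma_{12}^2$, we have $\hat a>0$ for $t>0$. By \eqref{affinexi}, $\hat\xi_-$ vanishes whenever $\xi_0<\int_0^\infty\hat\sigma_{12}\exp(-2\int_0^t\hat a)\,dt$.
\end{proof}

We can now state the main result. Set
\[
\gamma=\frac{|\hat a(T_*)|\,|\hat W(T_*)|}{4\,\hat\sigma_{12}(T_*)}>0 .
\]

\begin{theorem}\label{main}
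Let $\mathsf R,\lambda\ge0$ and $K>0$. Let $\Omega_0$ be a smooth drop with acute contact angles, and let $\hat\sigma_0$ be admissible. If $\eps>0$ is small enough, then for all compatible data satisfying \eqref{D} the system \eqref{sys} has a unique strong solution on an interval $[0,T)$, with $T=T_*+o(1)$ as $\eps\to0$. It has the following properties.
\begin{enumerate}
\item The tensor $\sigma$ is positive definite, the drops $\Omega(t)$ are uniformly Lipschitz, and $u$ is bounded. For every $T'<T$ there is $\alpha'>0$ such that $\nabla u,p\in L^2(0,T';C^{\alpha'})$ and $\sigma\in L^\infty(0,T';C^{\alpha'})$.
\item The angle $\theta_-(t)$ tends to $\pi/2$ as $t\to T$. At $P_-(t)$, for almost every $t$ close to $T$,
\begin{gather*}
(T-t)^{-\gamma\eps/2}\le|\sigma|\le(T-t)^{-2\gamma\eps},\\
\frac{\gamma\eps}{2(T-t)}\le|p|\le\frac{2\gamma\eps}{T-t},\qquad\frac{\gamma\eps}{4(T-t)}\le|\partial_1u_1|\le\frac{\gamma\eps}{T-t}.
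\end{gather*}
\item The stress blows up only at this point:
\[
|\sigma(t,x)-\hat\sigma(t)|\le C\eps\big(1+\big|\log|x-P_-(t)|\big|\big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a sequence $\nu\to0$ along which $T^\nu\to T$. By Lemma \ref{ode} and \eqref{alpha},
\[
c(T^\nu-t)\le\xi_-(t)\le C(T^\nu-t).
\]
So on $[0,T']$, with $T'<T$, the exponents $\alpha_\pm$ are bounded below by some $\alpha'>0$. By Theorem \ref{stab} and \eqref{A3}, the following bounds hold on $[0,T']$, uniformly in $\nu$. The flow maps are bi-Lipschitz. The functions $\nabla v$ and $q$ are bounded in $L^2_tC^{\alpha'}$, the functions $\nabla X$ and $\sigma\circ X$ in $H^1_tC^{\alpha'}$, and $v$ in $H^1_tH^1$.

By the Aubin--Lions lemma and a diagonal argument, along a subsequence $v$ converges in $L^2_tC^1$, the functions $\nabla X$ and $\sigma\circ X$ converge uniformly, and $q$ converges weakly. If $m>0$, then $u-z=\nu\dot z\to0$, so $\dot z\circ X$ converges weakly to $\partial_tv$. We can thus pass to the limit in \eqref{lag} and obtain a strong solution on $[0,T)$. It is unique by Lemma \ref{unique}. The limit inherits the bounds of Theorem \ref{stab}, and $\xi_-\to0$ as $t\to T$. This gives (1), and (3) follows from \eqref{A2} and $\alpha_+\ge c$.

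At $P_-$ we have $u_1=-\frac12\hat a|\hat W|+O(\eps)$. So $g=\eps u_1$ has a fixed sign near $T$. By Lemma \ref{ode}, $\dot\xi_-$ is close to $-\hat\sigma_{12}(T_*)$ there. Hence, for small $\eps$ and for $t$ close to $T$,
\[
\frac34\,\frac{\gamma\eps}{T-t}\le\frac{|g|}{2\xi_-}\le\frac54\,\frac{\gamma\eps}{T-t}.
\]
By \eqref{corner1} and Lemma \ref{ode}, both $2a$ and $p$ equal $-g/(2\xi_-)+O((T-t)^{-1/2})$. This gives the bounds on $p$ and on $\partial_1u_1=a$. The upper bound on $\sigma$ follows from the last inequality in \eqref{corner2}. For the lower bound, note that at $P_-$ the matrix $\nabla X$ is triangular, with diagonal entries $\exp(\pm\int_0^ta)$. By \eqref{positive},
\[
|\sigma(t,P_-(t))|\ge c\exp\Big(2\Big|\int_0^ta\Big|\Big),
\]
and this exceeds $(T-t)^{-\gamma\eps/2}$ for $t$ close to $T$.
\end{proof}

\appendix
\section{}
\subsection{Functional spaces}\label{spaces}
In a uniformly Lipschitz drop, any two points are joined by a chain of balls on which the definition of $[F]_\delta$ applies, with boundedly many balls at each dyadic distance from the contact points. Summing along such chains, and using $\alpha\le\frac14$, we obtain
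\begin{align}
|F(x)-F(y)|&\le C[F]_\delta\,|x-y|^{1/2}\big(r(x)^{-1/2}w_\delta(x)+r(y)^{-1/2}w_\delta(y)\big),\label{A1}\\
|F(x)|&\le C\|F\|_{\cC_\delta}\min\{\rho,1/\alpha\}^{1-\delta},\label{A2}\\
|F(x)-F(P)|&\le C[F]_\delta\min\{w_\delta(x)/\alpha,\ r^\alpha\alpha^{\delta-1}\}.\label{A3}
\end{align}
The last two amount to estimating $\int e^{-\alpha s}s^{-\delta}\,ds$ over $(0,\rho)$ and over $(\rho,\infty)$. The constants do not depend on $\alpha_\pm$. In particular, $\cC_\delta$ is an algebra contained in $C^{\min\alpha_\pm}(\overline\Omega)$. Also $\langle F\rangle_\delta\le C\|F\|_{C^{1/2}}$.

\subsection{Preliminary lemmas}\label{prelim}
We use two classical results. The first is the local Schauder estimate for the Stokes system \cite{ADN,GM}. Let $(u,p)$ solve \eqref{stokes} in a unit disc, or in a unit half-disc whose flat side carries either the traction condition or the wall condition. Then, on the concentric set of half the radius,
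\begin{equation}\label{schauder}
[(\nabla u,p)]_{C^{1/2}}\le C\Big(\inf_{\text{constants }c}\|(\nabla u,p)-c\|_{L^2}+[(\sigma,H,k,g)]_{C^{1/2}}+\|f\|_{L^4}\Big).
\end{equation}
The same estimate holds near a $C^{1,1/2}$ boundary, with full norms in place of the seminorms and with $c=0$.

The second result concerns a biharmonic function $\chi\in H^2$ in a sector of radius one, with $\chi=\nabla\chi=0$ on both sides. If the opening is less than $\pi$, then $|\nabla^2\chi(x)|\le C|x|^s\|\nabla^2\chi\|_{L^2}$ for $|x|<\frac12$ and some $s>0$; see \cite{BR} and \cite[Chapter 7]{KMR}. If the opening is $\pi$, then $\chi$ is smooth at the vertex, with its $C^3$ norm on $|x|<\frac12$ bounded by $C\|\nabla^2\chi\|_{L^2}$.

Let $K_R$ be as in Section \ref{sec2}, with $0\le\xi\le\Xi$. Let $\mathcal V$ consist of the fields in $H^1(K_R)$ which vanish on the two sides away from the origin and have $\phi_2=0$ on the wall. A \emph{homogeneous stress} is a tensor $T=-\varpi I+\nabla v+\nabla v^T$, where $(v,\varpi)\in H^1\times L^2$, $\dive v=0$, $v_2=0$ on the wall, and $\int T:\nabla\phi=0$ for all $\phi\in\mathcal V$. Take $R=1$. By Korn's inequality and the surjectivity of the divergence, the problem with right-hand side $F\in\mathcal V^*$ and $\dive v=k$ has a solution $v\in\mathcal V$ with
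\begin{equation}\label{correct}
\|v\|_{H^1}+\|\varpi\|_{L^2}\le C(\Xi)\big(\|F\|_{\mathcal V^*}+\|k\|_{L^2}\big).
\end{equation}

\begin{lemma}\label{wedge}
There is $\xi_1>0$ with the following property. For $0<\xi\le\xi_1$ there is a homogeneous stress $Z$ such that $Z(Rx)=R^\mu Z(x)$, where $\xi\le\mu\le2\xi$, and
\begin{equation}\label{Zclose}
\|Z-e_2\otimes e_2\|_1\le C\xi .
\end{equation}
For $\xi_1<\xi\le\Xi$ put $Z=0$. In both cases there is $\vartheta\in(0,\frac14)$, taking only finitely many values as $\xi$ varies, such that every homogeneous stress $T$ on $K_R$ satisfies
\[
\inf_c\|T-cZ\|_{\vartheta R}\le\tfrac14\inf_c\|T-cZ\|_R .
\]
\end{lemma}

\begin{proof}
We may take $R=1$. Reflect $T$ across the wall, with $v_1,\varpi$ even and $v_2$ odd. The result is divergence free and traction free in a sector of opening $2\theta$, where $\xi=\cot\theta$. So it equals $\cof\nabla^2\chi$, where the Airy function $\chi$ is even and has zero Cauchy data on the sides. Since $\Delta\chi=-2\varpi$ is harmonic, $\chi$ is biharmonic. Conversely, every such $\chi$ gives a homogeneous stress, because $\Delta^2\chi=0$ is the compatibility condition for the strain $\frac12(T-\frac12\tr T\,I)$.

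In polar coordinates $(r,\psi)$ let
\[
\chi=\tfrac14r^{2+\mu}\big(\cos(\mu\theta)\cos((2+\mu)\psi)-\cos((2+\mu)\theta)\cos(\mu\psi)\big).
\]
This function is biharmonic and vanishes for $\psi=\pm\theta$. Its normal derivative vanishes there if $\sin((2+2\mu)\theta)+(1+\mu)\sin2\theta=0$. By the implicit function theorem, this equation has a root $\mu=\frac4\pi\xi+O(\xi^2)$. At $\xi=0$ we have $\chi=x_1^2/2$. Thus $Z=\cof\nabla^2\chi$ satisfies \eqref{Zclose}.

Now fix $\xi_*\in[0,\Xi]$ and let $\xi$ be close to $\xi_*$. We map $K_1$ linearly onto the domain with parameter $\xi_*$, and remove the residuals by \eqref{correct}. This shows that $T$ is within $C|\xi-\xi_*|\,\|T\|_1$ of a homogeneous stress for $\xi_*$. If $\xi_*>0$, the result on biharmonic functions gives
\[
\|T\|_\vartheta\le C\big(\vartheta^s+|\xi-\xi_*|/\vartheta\big)\|T\|_1 .
\]
If $\xi_*=0$, the Airy function is $cx_1^2/2+O(|x|^3)$. Together with \eqref{Zclose} this gives
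\[
\inf_c\|T-cZ\|_\vartheta\le C(\vartheta+\xi/\vartheta)\|T\|_1,
\]
which we apply to $T$ minus its projection on $Z$. In each case we first choose $\vartheta$, and then a neighborhood of $\xi_*$. The case $\xi_*=0$ defines $\xi_1$, and finitely many of the other neighborhoods cover $[\xi_1,\Xi]$.
\end{proof}

\subsection{Uniqueness}
\begin{lemma}\label{unique}
Any strong solution with the same data as the solution constructed in Theorem \ref{main} coincides with it as long as both exist.
\end{lemma}

\begin{proof}
Give the index $2$ to the constructed solution and the index $1$ to the other one, and write $\delta$ for differences. Suppose that they agree up to some time, which we call $0$. We use lagrangian coordinates based on the drop $\Omega$ at that time, on an interval $[0,\tau]$ so short that $B^i=\cof\nabla X^i$ is uniformly close to $I$. For $\Lambda\ge1$ put $\tn{F}_E=\|e^{-\Lambda t}F\|_{L^2(0,\tau;E)}$ and $y=\tn{\delta v}_{H^1}$. Gronwall's lemma shows that $e(t)=\|\delta X\|_{H^1}+\|\delta\sigma\|_{L^2}$ is at most $C\int_0^t\|\delta v\|_{H^1}$. Hence
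\begin{equation}\label{U1}
\sup_te^{-\Lambda t}e(t)\le C\Lambda^{-1/2}y,\qquad\tn{e}_{\R}\le C\Lambda^{-1}y .
\end{equation}

We first correct the divergence of $\delta v$. Reflect across the wall; the doubled domain is Lipschitz. Rychkov's extension operator \cite{Ry} for this domain is bounded on all the spaces $W^{s,p}$, $s\in\R$, $1<p<\infty$. Extending, cutting off, symmetrizing and applying $\nabla\Delta^{-1}$, we obtain a right inverse $\mathcal B:L^2\to H^1$ of the divergence. Its values are tangent to the wall, and $\|\mathcal B\dive F\|_{L^{4/3}}\le C\|F\|_{L^{4/3}}$ for reflected fields $F$. We solve
\[
\zeta=\mathcal B\dive\big((I-B^1)^T\zeta-\delta B^Tv^2\big)
\]
by a Neumann series, in $H^1$ and in $L^{4/3}$. By the Piola identity, $\psi=\delta v-\zeta$ satisfies $B^1:\nabla\psi=0$. Moreover $\|\zeta\|_{H^1}\le C\|\nabla v^2\|_{L^\infty}e$, and differentiation in time gives
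\[
\|\partial_t\zeta\|_{L^{4/3}}\le C\|\nabla\delta v\|_{L^2}+C\big(\|\nabla v^1\|_{L^\infty}+\|\partial_tv^2\|_{L^4}\big)e .
\]
By \eqref{U1}, $\tn{\zeta}_{H^1}\le C\Lambda^{-1/2}y$ and $\tn{\partial_t\zeta}_{L^{4/3}}\le Cy$.

The friction term needs some care at the contact points. For $n\ge1$ take a cutoff $\chi$ which vanishes on $\Gamma$ and for $r<e^{-n}/2$, equals one on $W\cap\{r\ge e^{-n}\}$, and satisfies $|\nabla\chi|\le C/r$. Hardy's inequality $\|\phi/(r\rho)\|_{L^2}\le C\|\phi\|_{H^1}$ gives $\|\chi\phi\|_{H^1}\le Cn\|\phi\|_{H^1}$. We write $\int_W\chi\phi\,\partial_1\delta X_1$ as the integral of a Jacobian over $\Omega$, and use the boundedness of $\nabla\delta X$ where $\chi\ne1$. Since $v^2$ is bounded in $W^{1,4}$, the choice $\phi=v_1^2\psi_1$ gives
\[
\Big|\int_Wv^2_1\psi_1\,\partial_1\delta X_1\Big|\le C\big(n\,e(t)+e^{-n/2}\big)\|\psi\|_{H^1}.
\]

Now we test the difference of the momentum equations with $e^{-2\Lambda t}\psi$. The term containing $\delta q$ vanishes. The terms containing $\delta B$ or $\delta\sigma$ have coefficients in $L^2_tL^\infty$. By Korn's inequality and \eqref{U1},
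\[
m\Lambda\tn{\psi}_{L^2}^2+c\tn{\psi}_{H^1}^2\le C\big(\Lambda^{-1/2}y+n\Lambda^{-1}y+e^{-n/2}\big)\tn{\psi}_{H^1}+Cmy\tn{\psi}_{L^4}.
\]
Ladyzhenskaya's inequality gives $\tn{\psi}_{L^4}\le C\Lambda^{-1/4}(\Lambda^{1/2}\tn{\psi}_{L^2}+\tn{\psi}_{H^1})$. Therefore
\[
y\le C(\Lambda^{-1/4}+n/\Lambda)\,y+Ce^{-n/2}.
\]
With $\Lambda=4Cn$ and $n$ large we obtain $y\le2Ce^{-n/2}$. Letting $n\to\infty$ shows that $\delta v=0$ for $t<\min\{\tau,1/(16C)\}$. So the two solutions agree on a longer interval, and the lemma follows.
\end{proof}

\end{document}
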